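# When Does Interaction Make Learning Harder? Minimax Classification of Mean-Field Particle Systems with Unknown Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider supervised classification of particle systems in $\mathbb R^d$ whose drift and diffusion coefficient both depend on the empirical measure, through unknown kernels of Hölder smoothness $s\ge1$. For each class, one system of $N$ particles is recorded at $M$ times. A new system, of size at least $N$, must then be labelled from $\ell$ of its particles. Path laws may now be mutually singular, so the Girsanov formulas behind the existing theory are not available.

We prove that, for all $N$, $M$ and $\ell$, the minimax excess risk is of exact order
$$1\wedge\sqrt{\ell M}\,\Big((NM)^{-\frac{s}{2s+d}}+N^{-\frac12}\Big).$$
If only the drift interacts, the term $N^{-1/2}$ disappears and the rate is that of independent diffusions. Interaction in the noise therefore has a statistical price, which dominates once $M\ge N^{d/(2s)}$ and rules out uniform consistency once $M$ is of order $N$. The rate is attained by a likelihood-based plug-in rule that treats the particles as independent. We also obtain the minimax Hellinger rate for learning the law of a discretely observed McKean–Vlasov trajectory.

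## 1 Introduction

Interacting particle systems describe populations of neurons, firms or molecules in which each individual responds to the state of the group. The group may affect both the mean displacement of an individual and the size of its fluctuations. A basic statistical task is to recognize which of several mechanisms governs a population when only a few of its members can be followed.

Denis, Dion-Blanc and Liu (2026) formulated this as a supervised classification problem for scalar systems with unit diffusion coefficient. Using two training systems per class and a time step $O(1/N)$, they obtained the rate $N^{-1/6+\varepsilon}$. They left open the treatment of an unknown diffusion coefficient, where estimation and propagation of chaos have to be controlled together. We solve this classification problem in the minimax sense, in every dimension and at every sampling frequency.

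**Model.** For a kernel $f$ on $\mathbb R^d\times\mathbb R^d$, write $f[x,\mu]=\int f(x,y)\mu(dy)$. A pair of kernels $\theta=(\sigma,b)$ defines the system
$$dX^n_t=b[X^n_t,\mu^N_t]\,dt+\sigma[X^n_t,\mu^N_t]\,dW^n_t,\qquad \mu^N_t=\frac1N\sum_{n=1}^N\delta_{X^n_t},\tag{1.1}$$
on $[0,1]$, with independent Brownian motions $W^n$. All particles start from one known point, taken to be $0$. The mean-field limit is
$$d\xi_t=b[\xi_t,\mu_t]\,dt+\sigma[\xi_t,\mu_t]\,dW_t,\qquad \mu_t=\mathrm{Law}(\xi_t),\qquad \xi_0=0.\tag{1.2}$$
Each of the $K$ classes has its own unknown pair $\theta_k$.

**Related literature.** Classification of independent diffusion paths is studied by Cadre (2013), Gadat et al. (2020), Denis et al. (2024), Ella-Mintsa (2026), Zhao et al. (2026) and Meng and Reiß (2026). In these works the drift separates the classes, and the Bayes rule comes from Girsanov's theorem. The same theorem transfers estimates from independent to interacting particles in Della Maestra and Hoffmann (2022) and Belomestny et al. (2024).

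For an interacting diffusion coefficient, Amorino et al. (2023) treat parametric models. Amorino, Pina and Podolskij (2026) estimate a scalar convolution kernel nonparametrically. They point out that the Girsanov transfer fails, and their quadratic risk bound contains the terms $N^{-1/8}+M^{-1/4}$. Without interaction, see Gobet et al. (2004) for low-frequency data and Ella-Mintsa (2025) for repeated high-frequency paths. Entropic propagation of chaos is established by Lacker (2023) for constant noise, and for time marginals with interacting noise by Grass et al. (2024) and Jiang and Mo (2026). We need the joint law at all observation times. To our knowledge, no classification rate was known for (1.1).

**Our contribution.**

i) We find the minimax excess risk up to constants, with no logarithmic gap and no relation imposed between $N$ and $M$ (Theorem 5.1). The benchmark is the exact Bayes risk for the finite test system.

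ii) We isolate the cost of interaction. Interaction in the drift leaves the rate unchanged. Interaction in the noise adds $\sqrt{\ell M/N}$, and this term remains when the diffusion kernel is known and shared by all classes (Proposition 5.3).

iii) We learn the law of the observed mean-field trajectory at the minimax rate from a single system (Theorem 4.2 and Corollary 5.4).

The upper bound rests on three estimates. The first is an entropy bound for the discretely observed system. The second controls transition densities without using any spatial derivative of the difference of the coefficients. The third is time analyticity of the flow $(\mu_t)$, which explains why time does not count as a dimension in the rate.

**Organization of the paper.** Section 2 gives the assumptions and the probabilistic estimates. Section 3 sets up the classification problem, and Section 4 constructs the estimator. The minimax rates are in Section 5 and are discussed in Section 6. All proofs are in Section 7.

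## 2 Mathematical model

### 2.1 Model and assumptions

Fix integers $d\ge1$, $K\ge2$ and reals $s\ge1$, $L\ge2$. The positive constants $C,c$ depend only on these four numbers and may vary between occurrences. We write $|\cdot|$ for the Euclidean or Frobenius norm, $[f]_\alpha$ for the $\alpha$-Hölder seminorm, and $\|\cdot\|_p$ for the $L^p$-norm of a random variable. With $k=\lceil s\rceil-1$, the $C^s$-norm is the largest of the sup norms of the derivatives of order at most $k$ and the $(s-k)$-Hölder seminorms of those of order $k$.

Relative entropy is denoted by $H$, total variation by $d_{\rm TV}\le1$, and $d_{\rm H}^2(P,Q)=1-\int\sqrt{dP\,dQ}$.

**Assumption 1.** The entries of $b$ and $\sigma$ are $L$-Lipschitz on $\mathbb R^{2d}$. For each $y$, their $C^s$-norms as functions of $x$ are at most $L$. The matrix $\sigma(x,y)$ is symmetric and $\sigma(x,y)\succeq L^{-1}I$.

Let $\Theta_1$ be the set of all such pairs $\theta$. Let $\Theta_0\subset\Theta_1$ consist of those for which $\sigma(x,y)$ does not depend on $y$. The index $\iota\in\{0,1\}$ in $\Theta_\iota$ thus records whether the noise may interact.

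Equations (1.1) and (1.2) are strongly well posed (Sznitman, 1991). The limit $\xi$ is a diffusion with effective coefficients
$$\Sigma_\theta(t,x)=\sigma[x,\mu_t],\qquad B_\theta(t,x)=b[x,\mu_t],\qquad \Gamma_\theta=(\Sigma_\theta^2,B_\theta).$$

**Proposition 2.1 (Time analyticity).** *For $\theta\in\Theta_1$, the density of $\mu_t$ is a smooth function of $t\in(0,1]$ with values in $L^1(\mathbb R^d)$, and*
$$\sup_{0<t\le1}\|(t\partial_t)^j\mu_t\|_{L^1}\le C^{j+1}j!,\qquad j\ge0.$$

Let $\kappa=\kappa(d,L)\in(0,1/4]$ be the exponent supplied by Lemma 7.3 below. We compare kernels through their effective coefficients, by setting
$$\|\gamma\|_{(x)}=\sup_{0<t\le1,\;y\in\mathbb R^d}t^\kappa e^{-|y-x|}\big(|\gamma|+|t\partial_t\gamma|\big)(t,y),\qquad \rho(\theta,\theta')=\|\Gamma_\theta-\Gamma_{\theta'}\|_{(0)}.\tag{2.1}$$

### 2.2 Propagation of chaos

Put $\Delta=1/M$, $t_m=m\Delta$ and $\bar X=(X_{t_1},\dots,X_{t_M})$. Let $P_\theta$ be the law of $\bar\xi$. Let $P_\theta^{N,\ell}$ be the law of $(\bar X^1,\dots,\bar X^\ell)$ in (1.1), with the convention $P^{\infty,\ell}_\theta=P_\theta^{\otimes\ell}$. For a law $\nu$ on a Euclidean space, write $\nu^\varsigma=\nu*\mathcal N(0,\varsigma^2I)$. Finally, set
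$$\varsigma=(2NM)^{-4},\qquad \mathsf h_\iota(N,M)=\iota M+\log^5(2NM).$$

**Proposition 2.2 (Propagation of chaos at the observation times).** *Let $\theta\in\Theta_\iota$.*

*(a) If $\iota M\le N$, then for every $\theta'\in\Theta_1$,*
$$H\big((P_\theta^{N,N})^\varsigma\,\big|\,(P_{\theta'}^\varsigma)^{\otimes N}\big)\le C\big(\mathsf h_\iota(N,M)+NM\rho(\theta,\theta')^2\big).$$

*(b) For $1\le\ell\le N$, $\;d_{\rm TV}(P_\theta^{N,\ell},P_\theta^{\otimes\ell})\le C\sqrt{\ell\,\mathsf h_\iota(N,M)/N}$.*

Part (a) takes the place of the Girsanov transfer.

## 3 Classification procedure

### 3.1 Statistical setting

**Learning sample.** The sample $\mathcal D_N$ consists of $K$ independent, discretely observed systems, with laws $P^{N,N}_{\theta_1},\dots,P^{N,N}_{\theta_K}$.

**Test observation.** The label $Y$ is uniform on $\{1,\dots,K\}$. Given $Y=k$, we observe $\mathbf Z\sim P_{\theta_k}^{N_{\rm test},\ell}$, independently of $\mathcal D_N$. The value $N_{\rm test}=\infty$ is allowed and corresponds to mean-field test particles.

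**Statistical goal.** We want to minimize the excess risk
$$\mathcal E(g)=\mathbb P(g(\mathbf Z)\ne Y)-\inf_{g'}\mathbb P(g'(\mathbf Z)\ne Y).$$
Its minimax value is
$$\mathcal E^*_\iota=\inf_{\widehat g}\ \sup_{\theta_1,\dots,\theta_K\in\Theta_\iota}\mathbb E[\mathcal E(\widehat g)],$$
where $\widehat g$ ranges over all classifiers built from $\mathcal D_N$, possibly with randomization.

### 3.2 Plug-in classifier

Given estimators $\widehat P_k$ of $P_{\theta_k}$, with densities $\widehat p_k$ relative to a common measure, define
$$\widehat g(z^1,\dots,z^\ell)\in\operatorname*{arg\,max}_k\ \prod_{i=1}^\ell\widehat p_k(z^i).\tag{3.1}$$

**Proposition 3.1.** *The classifier (3.1) satisfies*
$$\mathcal E(\widehat g)\le\frac2K\sum_{k=1}^K\Big(\sqrt{2\ell}\;d_{\rm H}(\widehat P_k,P_{\theta_k})+d_{\rm TV}\big(P_{\theta_k}^{N_{\rm test},\ell},P_{\theta_k}^{\otimes\ell}\big)\Big).$$

Proposition 2.2(b) handles the second term. It remains to estimate $P_\theta$.

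## 4 Estimation of the mean-field law

### 4.1 Nonparametric estimator

One test particle can detect a volatility error of order $M^{-1/2}$. For Lipschitz coefficients, regression on squared increments already has a bias of that order. We therefore work with exact transition densities.

**Proposition 4.1.** *(a) For $\theta,\theta'\in\Theta_1$, $\;H(P_\theta\,|\,P_{\theta'})\le CM\rho(\theta,\theta')^2$.*

*(b) For each $\varepsilon\in(0,1]$, there is an $\varepsilon$-net $\mathcal S\subset\Theta_1$ for $\rho$ with $\log|\mathcal S|\le C\varepsilon^{-d/s}$.*

Fix such a net with $\varepsilon=(NM)^{-s/(2s+d)}$. Given one observed system, draw independent standard Gaussian vectors $G^n\in\mathbb R^{dM}$ and set
$$\widehat\theta\in\operatorname*{arg\,max}_{\vartheta\in\mathcal S}\ \prod_{n=1}^Np^\varsigma_\vartheta(\bar X^n+\varsigma G^n),\qquad \widehat P=P_{\widehat\theta},\tag{4.1}$$
where $p_\vartheta^\varsigma$ is the density of $P_\vartheta^\varsigma$.

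### 4.2 Convergence rate of the estimator

Define
$$\psi_\iota(N,M)=\sqrt M\Big((NM)^{-\frac s{2s+d}}+\iota N^{-\frac12}\Big).$$

**Theorem 4.2.** *For all $N,M\ge1$ and $\theta\in\Theta_\iota$, the estimator (4.1) satisfies*
$$\mathbb E\big[d_{\rm H}^2(\widehat P,P_\theta)\big]\le C\,\psi_\iota(N,M)^2.$$

## 5 Minimax rates of plug-in classifiers

The following is our main result.

**Theorem 5.1.** *Let $\iota\in\{0,1\}$ and $N,M,\ell\ge1$, and let $\max(N,\ell)\le N_{\rm test}\le\infty$. Then*
$$c\,\big(1\wedge\sqrt\ell\,\psi_\iota(N,M)\big)\ \le\ \mathcal E^*_\iota\ \le\ C\,\big(1\wedge\sqrt\ell\,\psi_\iota(N,M)\big).$$
*The upper bound is attained by (3.1) and (4.1). This classifier depends on neither $\iota$ nor $N_{\rm test}$.*

The two terms of the lower bound come from different submodels.

**Proposition 5.2.** *Restrict the kernels to those in $\Theta_0$ with $b=0$, so that all particles are independent. In the setting of Theorem 5.1, the minimax excess risk is at least $c\,(1\wedge\sqrt\ell\,\psi_0(N,M))$.*

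**Proposition 5.3.** *Let all classes share the known kernel $\sigma(x,y)=(1+\frac12\sin y_1)I$, and let their drifts be unknown constant vectors of norm at most $1$. There is $n_0=n_0(K)$ such that, in the setting of Theorem 5.1 and for $N,M\ge n_0$, the minimax excess risk is at least $c\,(1\wedge\sqrt{\ell M/N})$.*

The mechanism behind Proposition 5.3 is as follows. However finely it is sampled, a training system reveals its drift only up to $N^{-1/2}$. An error of this size displaces the population, and the interaction turns the displacement into a volatility error of the same size. The test sample measures volatility with precision $(\ell M)^{-1/2}$, so the Bayes rule can exploit differences that cannot be learned.

**Corollary 5.4.** *(a) The minimax value of $\mathbb E[d_{\rm H}(\widehat P,P_\theta)]$ over $\Theta_\iota$, based on one system, is of order $1\wedge\psi_\iota(N,M)$.*

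*(b) For fixed $\ell$ and $N_{\rm test}\ge N\to\infty$, uniformly consistent classification is possible over $\Theta_0$ if and only if $M=o(N^{2s/d})$. It is possible over $\Theta_1$ if and only if $M=o(N^{1\wedge(2s/d)})$.*

**Remark 5.5 (Comparison).** For $s=d=\ell=1$, the rate over $\Theta_1$ is
$$1\wedge\big(M^{1/6}N^{-1/3}+M^{1/2}N^{-1/2}\big).$$
Hence, under the sampling condition $\Delta=O(1/N)$ of Denis, Dion-Blanc and Liu (2026), no method has a uniformly vanishing excess risk when the noise interacts. The rate grows with $M$ because the Bayes benchmark also benefits from finer data. This is a worst-case statement, in which the least favourable classes depend on $N$ and $M$.

## 6 Conclusion and discussion

When the diffusion coefficient is unknown, dependence through the drift does not change the difficulty of classification. Dependence through the noise does, provided that $2s>d$. The rate then changes at $M\asymp N^{d/(2s)}$, and the limit of uniform consistency drops from $M\asymp N^{2s/d}$ to $M\asymp N$.

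Our estimator uses the values of $s$ and $L$ and searches an exponentially large net. Finding an efficient algorithm with the same rate remains open. So do the cases of degenerate noise and of test systems much smaller than the training systems.

## 7 Proofs

### 7.1 Technical results

A pair $\Gamma=(A,B)$ of Borel coefficients on $[0,1]\times\mathbb R^d$, with $A$ symmetric, has generator $\mathcal L_\Gamma=\frac12\mathrm{tr}(A\nabla^2)+B\cdot\nabla$. We call $\Gamma$ *elliptic*, with constant $\Lambda$, if it is real, bounded by $\Lambda$, $\Lambda$-Lipschitz in space, and $A\succeq\Lambda^{-1}I$. We call it *regular* if it is also $C^1$ in $t>0$ with $|t\partial_t\Gamma|\le\Lambda$. Regular pairs form a convex set.

In this subsection, constants depend only on $\Lambda$ and $d$. We use three known facts.

**(F1)** (Menozzi et al., 2021, Theorem 1.2.) Put $g_C(t,z)=t^{-d/2}e^{-|z|^2/(Ct)}$. The transition density $p=p_\Gamma(r,x;t,y)$ of an elliptic pair satisfies
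$$C^{-1}g_{1/C}\le p\le Cg_C,\qquad |\nabla_x^jp|\le C(t-r)^{-j/2}g_C\quad(j=1,2),$$
with the Gaussians evaluated at $(t-r,y-x)$. Since $\int\nabla^j_xp\,dy=0$, the transition operators $S_{r,t}$ satisfy
$$|\nabla^jS_{r,t}f|\le C[f]_\alpha(t-r)^{(\alpha-j)/2},\qquad \alpha\in\{\tfrac12,1\},\quad j=1,2.\tag{7.1}$$
If $\Gamma$ is Hölder in time, $S_{r,t}f$ solves the backward equation classically (Friedman, 1964).

**(F2)** (Gallarati and Veraar, 2017, Theorem 1.2 and Section 5; see also Dong and Kim, 2018.) Let $\mathcal L$ have the second-order part of an elliptic pair and bounded measurable lower-order coefficients. Let $1<p,q<\infty$ and $f\in L^p((0,1);L^q)$. The problem $(\partial_t+\mathcal L)u=f$, $u(1,\cdot)=0$, has a unique solution with $u,\partial_tu,\nabla u,\nabla^2u$ in that space. Their norms are at most $C\|f\|$, where $C$ also depends on $p$, $q$ and the lower-order bounds.

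**(F3)** (Girsanov's theorem, with localization.) Consider an SDE with Lipschitz coefficients whose noise matrix has an inverse bounded by $\Lambda$ in operator norm. Add an adapted drift $v$. The relative entropy of the new path law with respect to the old one is at most $\frac{\Lambda^2}2\mathbb E\int|v_t|^2dt$.

Fix $x\in\mathbb R^d$. Put $w(y)=\exp\sqrt{1+|y-x|^2}$ and $q'=2d/(2d-1)$, and define
$$\mathbb V=\{g:\ wg\in L^{q'}(\mathbb R^d)\},\qquad \mathbb M=L^3((0,1);\mathbb V).$$
The space $\mathbb V$ embeds continuously in $L^1$. The space $\mathbb M$ is the dual of $\mathbb L=\{f:\ f/w\in L^{3/2}((0,1);L^{2d})\}$.

**Lemma 7.1.** *There is $r_0>0$ with the following property. For each elliptic $\Gamma$, there is a holomorphic map $\Gamma'\mapsto\mathfrak m_{\Gamma'}\in\mathbb M$ on the ball $\|\Gamma'-\Gamma\|_\infty<r_0$ of complex pairs. It is bounded by $C$, it is $C$-Lipschitz, and*
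$$\|\mathfrak m_{\Gamma'}-\mathfrak m_\Gamma\|_{\mathbb M}\le C\,\big\|\,|\Gamma'-\Gamma|\,\mathfrak m_\Gamma\big\|_{\mathbb M}.\tag{7.2}$$
*If $\Gamma'$ is elliptic, with any constant, then $\mathfrak m_{\Gamma'}(t)=p_{\Gamma'}(0,x;t,\cdot)$.*

*Proof.* Let $\mathbb W$ be the space of $u$ with $u(1,\cdot)=0$ and $u,\partial_tu,\nabla u,\nabla^2u\in\mathbb L$. Conjugation by $w$ changes only the lower-order coefficients, by bounded amounts. By (F2), $\partial_t+\mathcal L_\Gamma:\mathbb W\to\mathbb L$ has an inverse $R_\Gamma$ of norm at most $C$. On a ball of fixed radius, the Neumann series gives inverses $R_{\Gamma'}$ that are bounded, Lipschitz and holomorphic in $\Gamma'$.

If $\Gamma'$ is elliptic, (F1) gives $\|p_{\Gamma'}(0,x;t,\cdot)\|_{\mathbb V}=O(t^{-1/4})$, so this density belongs to $\mathbb M$. For $u\in C_c^\infty([0,1)\times\mathbb R^d)$, Itô's formula gives
$$u(0,x)=-\big\langle p_{\Gamma'}(0,x;\cdot,\cdot),(\partial_t+\mathcal L_{\Gamma'})u\big\rangle.$$
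Such $u$ are dense in $\mathbb W$. The case $\Gamma'=\Gamma$ shows that $u\mapsto u(0,x)$ extends to a functional of norm at most $C$. The identity then holds on all of $\mathbb W$.

Define $\langle\mathfrak m_{\Gamma'},f\rangle=-(R_{\Gamma'}f)(0,x)$. All claims but (7.2) follow at once. The resolvent identity reads
$$\langle\mathfrak m_{\Gamma'}-\mathfrak m_\Gamma,f\rangle=-\langle\mathfrak m_\Gamma,\mathcal L_{\Gamma'-\Gamma}R_{\Gamma'}f\rangle,$$
which gives (7.2). ∎

A *direction* is a real pair $\gamma$ that is $C^1$ in $t>0$, Lipschitz in space uniformly in $t$, and has $\|\gamma\|_*:=\sup(|\gamma|+|t\partial_t\gamma|)<\infty$. Its Lipschitz constant will not enter our bounds. This distinguishes the next lemma from parametrix estimates such as those of Konakov et al. (2017).

**Lemma 7.2.** *Let $\Gamma$ be regular, let $\|\gamma\|_*\le1$, and put $p_z=p_{\Gamma+z\gamma}(0,x;1,\cdot)$. For real $|z|\le c$, we have $p_z=\sum_kz^k\pi_k$ with $\|\pi_k\|_{L^1}\le C^{k+1}$. The derivative $\dot p_\gamma=\pi_1$ is linear in $\gamma$. For some constant $a\in(0,1]$,*
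$$\mathcal I(\gamma):=\int\frac{\dot p_\gamma^2}{p_0}\,e^{a|y-x|^2}dy\le C\,\mathsf o(\gamma)^a,\qquad \mathsf o(\gamma):=\int_0^1\!\!\int|\gamma(t,y)|\,p_\Gamma(0,x;t,y)\,dy\,dt.\tag{7.3}$$

*Proof. Step 1: holomorphy at time $1$.* Put $r_1=\min(r_0,1/\Lambda)/10$ and $\mathfrak m_z=\mathfrak m_{\Gamma+z\gamma}$ for complex $|z|<5r_1$. Write $\Gamma^\lambda(t,y)=\lambda\Gamma(\lambda t,y)$. For $\lambda<1$ close to $1$,
$$\|(\Gamma+z\gamma)^\lambda-(\Gamma+z\gamma)\|_\infty\le C(1-\lambda),\qquad \mathfrak m_{(\Gamma+z\gamma)^\lambda}=\mathfrak m_z(\lambda\,\cdot).$$
The identity is a time change for real $z$, and it extends to complex $z$ by holomorphy. Thus $\|\mathfrak m_z(\lambda\,\cdot)-\mathfrak m_z\|_{\mathbb M}\le C(1-\lambda)$. Letting $\lambda\uparrow1$ gives $\|t\partial_t\mathfrak m_z\|_{\mathbb M}\le C$.

So $\mathfrak m_z$ is bounded in $W^{1,2}((\frac12,1);\mathbb V)$. Its trace $\mathfrak m_z(1)$ is bounded and holomorphic in $z$, being a uniform limit of time averages. For real $z$ the trace equals $p_z$, by weak continuity in time. Cauchy's inequalities give the expansion. Linearity follows because $\pi_1$ is the trace of the Fréchet derivative of $\mathfrak m$ in the direction $\gamma$.

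*Step 2: localization.* Let $a_1=1/20$. Since $|\gamma|\le1$, we have $|\gamma|\mathfrak m_0w\le(|\gamma|\mathfrak m_0)^{a_1}\,\mathfrak m_0^{1-a_1}w$. Define $p_1,q_1$ by $1/p_1=1/3-a_1$ and $1/q_1=1/q'-a_1$. Then $p_1<4$, and (F1) gives $\|\mathfrak m_0(t)^{1-a_1}w\|_{L^{q_1}}\le Ct^{-1/4}$. Hölder's inequality in space and time yields $\||\gamma|\mathfrak m_0\|_{\mathbb M}\le C\mathsf o(\gamma)^{a_1}$.

By (7.2) and the trace inequality $\|v(1)\|^2\le C\|v\|_{L^2}\|v\|_{W^{1,2}}$,
$$\|p_z-p_0\|_{L^1}\le C\,\mathsf o(\gamma)^{a_1/2}.$$
Let $U_j=\{j\le|y-x|<j+1\}$. For real $z$, boundedness of the coefficients also gives $\|p_z-p_0\|_{L^1(U_j)}\le Ce^{-cj^2}$. Take the geometric mean of these two bounds on the real segment $[-4r_1,4r_1]$. The two-constants theorem, applied in each half-disc to the subharmonic function $\log\|p_z-p_0\|_{L^1(U_j)}$, gives
$$\sup_{|z|\le2r_1}\|p_z-p_0\|_{L^1(U_j)}\le C\big(\mathsf o(\gamma)e^{-j^2}\big)^{c}.$$
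By Cauchy's inequalities, $\Pi=\sum_{k\ge1}r_1^k|\pi_k|$ obeys the same bound in $L^1(U_j)$.

*Step 3: positivity.* We use the argument of Glaeser (1963). For almost every $y$ and all $z\in[-r_1,r_1]$,
$$0\le\pi_0+z\pi_1+(z/r_1)^2\,\Pi.$$
Where $\Pi>0$, choose $z=-r_1^2\pi_1/(2\Pi)$, which has modulus at most $r_1/2$. This gives $\pi_1^2/\pi_0\le4\Pi/r_1^2$, an inequality that is trivial where $\Pi=0$. Summing over the sets $U_j$ proves (7.3) for small $a$. ∎

For $\eta>0$, let $\mathsf D_\eta(p'|p)=\eta^{-1}\log\int p'^{\,1+\eta}p^{-\eta}$ be the Rényi divergence of order $1+\eta$. It dominates $H(p'|p)$ and is additive over products.

**Lemma 7.3.** *Take $\kappa=a/4$ in (2.1). There is a constant $\eta\in(0,1]$ such that, for regular $\Gamma,\Gamma'$, all $x$ and all $0\le m<M$,*
$$\mathsf D_\eta\big(p_{\Gamma'}(t_m,x;t_{m+1},\cdot)\,\big|\,p_\Gamma(t_m,x;t_{m+1},\cdot)\big)\le C\,t_{m+1}^{-2\kappa}\,e^{2|x|}\,\|\Gamma'-\Gamma\|_{(0)}^2.$$

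*Proof.* We first show that every direction satisfies
$$\mathcal I(\gamma)\le C\|\gamma\|_{(x)}^2.\tag{7.4}$$
Take a smooth partition of unity $(\chi_{ij})_{i,j\ge0}$ with $|t\partial_t\chi_{ij}|\le C$, where $\chi_{ij}$ is supported in $\{2^{-i-1}\le t\le2^{1-i},\ j-1\le|y-x|\le j+1\}$. Then $\|\gamma\chi_{ij}\|_*\le C2^{\kappa i}e^j\|\gamma\|_{(x)}$. The integral of $p_\Gamma(0,x;\cdot,\cdot)$ over this support is at most $C2^{-i}e^{-cj^2}$. By (7.3),
$$\mathcal I(\gamma\chi_{ij})^{1/2}\le C\,2^{\kappa i}e^j\,(2^{-i}e^{-cj^2})^{a/2}\,\|\gamma\|_{(x)},$$
which is summable. The remainders $\gamma(1-\sum_{i,j\le n}\chi_{ij})$ are bounded for $\|\cdot\|_*$, and their values of $\mathsf o$ tend to $0$. Since $\mathcal I^{1/2}$ is a seminorm, (7.4) follows.

Suppose now that $M=1$. We interpolate between the coefficients, a device also used by Clément (2021). Let $p_u$ be the density for the regular pair $\Gamma+u(\Gamma'-\Gamma)$. Then $(\sqrt{p_1}-\sqrt{p_0})^2\le\frac14\int_0^1(\partial_up_u)^2/p_u\,du$. Applying (7.4) at each $u$ gives
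$$\int(\sqrt{p_1}-\sqrt{p_0})^2e^{a|y-x|^2}dy\le C\|\Gamma'-\Gamma\|_{(x)}^2.$$
By (F1), $(p_1/p_0)^\eta\le Ce^{a|y-x|^2}$ for a small constant $\eta$. For $v\ge0$ we have
$$v^{1+\eta}-1-(1+\eta)(v-1)\le C(\sqrt v-1)^2(1+v^\eta).$$
Take $v=p_1/p_0$ and integrate against $p_0$. This gives $\mathsf D_\eta(p_1|p_0)\le C\|\Gamma'-\Gamma\|_{(x)}^2$.

For general $M$, apply this bound at the point $x/\sqrt\Delta$ to the rescaled pairs $(A,\sqrt\Delta B)(t_m+\Delta u,\sqrt\Delta\,y)$. They are regular with the same constant, because $u\partial_u=(t-t_m)\partial_t$ for $t=t_m+\Delta u$. It remains to use $u\le t/t_{m+1}$ and $e^{-|y-x|/\sqrt\Delta}\le e^{|x|-|y|}$. ∎

The last lemma removes the Gaussian smoothing. Its summation over scales is in the spirit of Debussche and Romito (2014).

**Lemma 7.4.** *Let $X$ solve an SDE in $\mathbb R^n$ with $\Lambda$-Lipschitz coefficients and a noise matrix as in (F3). Let $\nu=\mathrm{Law}(\bar X)$. For $0<\tau\le1$,*
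$$d_{\rm TV}(\nu^\tau,\nu)\le CM\sqrt{n\tau},$$
*where $C$ does not depend on $n$.*

*Proof.* For $v\in\mathbb R^{nM}$, let $v(t)$ be its piecewise linear interpolation, with $v(0)=0$. Then $|v(t)|\le|v|$ and $\int|\dot v|^2\le4M|v|^2$. Let $X'$ solve the same SDE, with the same noise and the additional drift $\dot v+D/\tau$, where $D=X+v-X'$.

By Itô's formula, $\phi=\mathbb E|D|^2$ satisfies $\phi'\le-2\phi/\tau+C\phi+C|v|^2$. Hence $\phi\le C\tau|v|^2$. By (F3) and Pinsker's inequality,
$$d_{\rm TV}(\mathrm{Law}(\bar X'),\nu)\le C|v|\sqrt{M/\tau}.$$
Also $\mathbb E|\bar X+v-\bar X'|\le C|v|\sqrt{M\tau}$. Two Gaussian laws with covariance $\tau^2I$ whose means differ by $z$ are within $|z|/\tau$ in total variation. Therefore
$$d_{\rm TV}(\nu^\tau*\delta_v,\nu^\tau)\le C|v|\sqrt{M/\tau}.$$
Averaging over $v\sim\mathcal N(0,\tau^2I)$ gives $d_{\rm TV}(\nu^{\sqrt2\tau},\nu^\tau)\le CM\sqrt{n\tau}$. Sum this over the scales $2^{-j/2}\tau$, $j\ge1$, and use lower semicontinuity of $d_{\rm TV}$ under weak convergence. ∎

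Viewed as SDEs in $\mathbb R^{dN}$, both (1.1) and $N$ independent copies of (1.2) satisfy these hypotheses uniformly in $N$. Consequently,
$$d_{\rm TV}(\nu^\varsigma,\nu)\le C/N\qquad\text{for }\nu\in\{P_\theta^{N,\ell},P_\theta^{\otimes\ell}\},\quad \ell\le N.\tag{7.5}$$

### 7.2 Proofs of Section 2

#### 7.2.1 Proof of Proposition 2.1

We adapt the parameter trick of Angenent (1990). For $T\le2$, the process $\xi_{Tt}/\sqrt T$ solves (1.2) with kernels that are bounded, Lipschitz and elliptic with constant $2L$. These are the only properties used below. It therefore suffices to prove the claim near $t=1/2$.

Let $\mathbf e_0=(\Sigma_\theta,B_\theta)$. This function is defined for all $t\ge0$ and is $\frac12$-Hölder in $t$. For a bounded complex pair $\mathbf e=(\Sigma,B)$ and $\lambda\in\mathbb C$, put $\Gamma(\lambda,\mathbf e)=\lambda(\Sigma^2,B)$. Let $u_r^{t,x}=S_{r,t}\,\theta(x,\cdot)$, with the transition operators of $\Gamma_\theta$. Using Lemma 7.1 with starting point $0$, define
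$$\Phi(\lambda,\mathbf e)(t,x)=\mathbf e_0(t,x)+\int_0^t\!\!\int\big(\mathcal L_{\Gamma(\lambda,\mathbf e)-\Gamma_\theta}\,u_r^{t,x}\big)(y)\;\mathfrak m_{\Gamma(\lambda,\mathbf e)}(r,y)\,dy\,dr.$$
By (7.1), $|\nabla u_r^{t,x}|+|\nabla^2u_r^{t,x}|\le C(t-r)^{-1/2}$, and this majorant is bounded in $\mathbb L$ uniformly in $t$. So $\Phi$ is bounded and holomorphic, for the sup norm, on a ball of radius $c$ around $(1,\mathbf e_0)$.

We have $\Phi(1,\mathbf e_0)=\mathbf e_0$. The derivative $\mathcal K=D_{\mathbf e}\Phi(1,\mathbf e_0)$ satisfies
$$|\mathcal K\mathbf f(t,x)|\le C\int_0^t(t-r)^{-1/2}\sup_{[0,r]\times\mathbb R^d}|\mathbf f|\;dr.$$
Iterating this Volterra inequality gives $\|(I-\mathcal K)^{-1}\|\le C$. Cauchy's inequalities bound the second derivatives of $\Phi$. The implicit function theorem therefore applies with uniform radii. For $|\lambda-1|<c$, the map $\Phi(\lambda,\cdot)$ has a unique fixed point $\mathbf e(\lambda)$ in a fixed small ball around $\mathbf e_0$, and $\mathbf e(\lambda)$ is holomorphic.

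For real $\lambda$, the process $\xi_{\lambda t}$ has coefficients $\Gamma(\lambda,\mathbf e_0(\lambda\,\cdot))$. Itô's formula for $u_r^{t,x}(\xi_{\lambda r})$ shows that $\mathbf e_0(\lambda\,\cdot)$ is a fixed point. It lies within $C|\lambda-1|^{1/2}$ of $\mathbf e_0$, so it equals $\mathbf e(\lambda)$ after $c$ is decreased.

Thus $v\mapsto\mathfrak m_{\Gamma(e^v,\mathbf e(e^v))}$ is bounded and holomorphic on a disc of radius $c$, with values in $L^1((0,1)\times\mathbb R^d)$. For real $v$ it equals $(t,y)\mapsto\mu_{e^vt}(y)$. Its $j$-th derivative at $0$ is the distribution $(t\partial_t)^j\mu$, whose $L^1$-norm is therefore at most $C^{j+1}j!$. The embedding $W^{1,1}((\frac14,\frac34);L^1)\subset C([\frac14,\frac34];L^1)$ completes the proof. ∎

By Proposition 2.1, all pairs $((\Sigma_\theta+\delta)^2,B_\theta)$ are regular with one constant $\Lambda(d,L)$, where $\theta\in\Theta_1$ and $\delta$ is a constant symmetric matrix with $|\delta|\le1/(2L)$. This $\Lambda$ fixes $a$, $\kappa$ and $\eta$ from now on.

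#### 7.2.2 Proof of Proposition 2.2

**Point (a).** Write $\Sigma=\Sigma_\theta$ and $B=B_\theta$, and put
$$\delta(t,x)=\sigma[x,\mu_t^N]-\Sigma(t,x),\qquad \delta_t^n=\delta(t,X_t^n),\qquad \beta_t^n=b[X_t^n,\mu^N_t]-B(t,X_t^n).$$
When $\iota=0$, $\delta$ vanishes.

*Step 1: fluctuations.* Let $\xi^n$ be the copy of (1.2) driven by $W^n$. Conditionally on $\xi^n$, the variables $\theta(\xi^n_t,\xi^j_t)$, $j\ne n$, are bounded and independent, with mean $\theta[\xi^n_t,\mu_t]$. The classical coupling argument (Sznitman, 1991), with the Marcinkiewicz–Zygmund, Burkholder and Gronwall inequalities, gives
$$\|X^n_t-\xi^n_t\|_p+\|\delta_t^n\|_p+\|\beta_t^n\|_p\le C_pN^{-1/2},\qquad p\ge2.\tag{7.6}$$
We claim that, in addition,
$$\|\delta_t^n-\delta_r^n\|_2\le CN^{-1/2}|t-r|^{1/10}.\tag{7.7}$$

Let $\mathsf F_t(f)=\int f\,d(\mu_t^N-\mu_t)$, and apply Itô's formula to $u\mapsto\mathsf F_u(S_{u,t}f)$. The martingale part is an average of $N$ orthogonal martingales. The drift is bounded by an average of the terms $C(|\beta^n_u||\nabla S_{u,t}f|+|\delta^n_u||\nabla^2S_{u,t}f|)$. By (7.1) and (7.6),
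$$\|\mathsf F_t(f)-\mathsf F_r(S_{r,t}f)\|_p\le C_pN^{-1/2}[f]_\alpha(t-r)^{\alpha/2}.$$
Since $\mathsf F_0=0$, this includes $\|\mathsf F_t(f)\|_p\le C_pN^{-1/2}[f]_{1/2}$.

Interpolating between sup and Lipschitz bounds gives
$$[S_{r,t}f-f]_{1/2}\le C[f]_1(t-r)^{1/4},\qquad [\sigma(x,\cdot)-\sigma(x',\cdot)]_{1/2}\le C|x-x'|^{1/2}.$$
As $\delta(t,x)=\mathsf F_t(\sigma(x,\cdot))$, we obtain
$$\|\delta(t,x)-\delta(r,x')\|_p\le C_pN^{-1/2}\big(|t-r|^{1/4}+|x-x'|^{1/2}\big).$$

For $z\in\mathbb Z^d$, let $Q_z$ be the $\frac15$-Hölder norm of $\delta$ on $[0,1]\times(z+[-2,2]^d)$. Kolmogorov's criterion gives $\|Q_z\|_p\le C_pN^{-1/2}$ for large $p$. For $p>d$, the same bound then holds for $Q=\sup_zQ_z/(1+|z|)$. Finally,
$$|\delta^n_t-\delta^n_r|\le CQ\,(1+|X^n_t|+|X^n_r|)\,\big(|t-r|+|X^n_t-X^n_r|\big)^{1/5},$$
and Hölder's inequality proves (7.7).

*Step 2: freezing and steering.* We freeze the volatility fluctuation on each observation interval and correct the resulting error by a drift. The drift is of the kind used in coupling by change of measure (Wang, 2011).

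Put $\bar\delta_m^n=\delta^n_{t_m}\mathbf 1\{|\delta^n_{t_m}|\le1/(2L)\}$. For $t\in[t_m,t_{m+1})$, set $\tau_t=t_{m+1}-t+\Delta\varsigma^2$ and define
$$d\widetilde X_t^n=B(t,\widetilde X^n_t)\,dt+\big(\Sigma(t,\widetilde X^n_t)+\bar\delta^n_m\big)dW_t^n+\frac{D^n_t}{\tau_t}\,dt,\qquad D^n=X^n-\widetilde X^n,\quad \widetilde X^n_0=0.$$
Let $e_N=(\iota\Delta^{1/5}+\Delta)/N$. By (7.6) with $p=4$, (7.7) and $\iota M\le N$, we have $\mathbb E|\delta^n_t-\bar\delta^n_m|^2\le Ce_N$.

We apply Itô's formula to $\phi=\mathbb E|D^n|^2$, using $2D\cdot\beta\le|D|^2/(2\tau)+2\tau|\beta|^2$ and $\tau\le2\Delta$. This gives
$$\phi'\le-\frac{3\phi}{2\tau}+C\phi+Ce_N,\qquad\text{hence}\qquad \Big(\frac\phi\tau\Big)'\le-\frac{\phi}{2\tau^2}+C\,\frac\phi\tau+\frac{Ce_N}\tau.$$
At grid points $\tau$ jumps up, so $\phi/\tau$ jumps down. Gronwall's lemma yields
$$\sup_t\frac{\phi}{\tau}+\int_0^1\frac{\phi}{\tau^2}\,dt\le Ce_NM\log(1+\varsigma^{-2})\le\frac{C\,\mathsf h_\iota}N.$$
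The last step uses Young's inequality in the form $M^{4/5}\log(2NM)\le M+\log^5(2NM)$. Since $\tau_{t_m-}=\Delta\varsigma^2$, we conclude that
$$\sum_n\mathbb E\int_0^1\frac{|D^n_t|^2}{\tau_t^2}\,dt+\varsigma^{-2}\sum_{n,m}\mathbb E|D_{t_m}^n|^2\le C\,\mathsf h_\iota.\tag{7.8}$$

The equations for $X^n$ and $D^n$ have bounded coefficients, apart from the inward drift $-D^n/\tau$. Itô's formula for $\exp(8\sqrt{1+|\cdot|^2})$, applied to both processes, gives
$$\sup_t\mathbb E\,e^{4|\widetilde X^n_t|}\le C.\tag{7.9}$$

*Step 3: entropy.* Let $\nu_m$ be the law of $(\widetilde X^n_{t_{m+1}})_{n\le N}$ conditional on the whole past at time $t_m$. We compare it with two product laws, both made of one-step transitions started from the points $\widetilde X^n_{t_m}$. The law $\mathbf p_m$ uses the pairs $((\Sigma+\bar\delta_m^n)^2,B)$, and the law $\mathbf q_m$ uses $\Gamma_{\theta'}$.

Recall the entropy inequality
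$$\int f\,d\nu\le H(\nu|\mathbf p)+\log\int e^f\,d\mathbf p.\tag{7.10}$$
With $f=\eta\log(d\mathbf p_m/d\mathbf q_m)$, it gives
$$H(\nu_m|\mathbf q_m)\le(1+\eta^{-1})\,H(\nu_m|\mathbf p_m)+\mathsf D_\eta(\mathbf p_m|\mathbf q_m).$$
By (F3) and (7.8), $\sum_m\mathbb EH(\nu_m|\mathbf p_m)\le C\mathsf h_\iota$. By Lemma 7.3, (7.6), (7.9) and $\sum_mt_{m+1}^{-2\kappa}\le2M$,
$$\sum_m\mathbb E\,\mathsf D_\eta(\mathbf p_m|\mathbf q_m)\le C\sum_{m,n}t_{m+1}^{-2\kappa}\,\mathbb E\Big[e^{2|\widetilde X^n_{t_m}|}\big(|\bar\delta_m^n|^2+\rho^2\big)\Big]\le C(\iota M+NM\rho^2),$$
where $\rho=\rho(\theta,\theta')$.

Let $\widetilde P$ be the law of the discretely observed system $\widetilde X$. The chain rule and convexity of entropy give
$$H(\widetilde P\,|\,P_{\theta'}^{\otimes N})\le\sum_m\mathbb EH(\nu_m|\mathbf q_m)\le C(\mathsf h_\iota+NM\rho^2).$$
Now let $\mathbf X$ and $\widetilde{\mathbf X}$ be the two discretely observed systems, and let $G$ be an independent standard Gaussian vector. Compare the law of $(\widetilde{\mathbf X},\mathbf X+\varsigma G)$ with $P_{\theta'}^{\otimes N}(d\mathbf x)\,\mathcal N(\mathbf x,\varsigma^2I)(d\mathbf y)$. The chain rule, convexity and projection on the second coordinate give
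$$H\big((P_\theta^{N,N})^\varsigma\,\big|\,(P^\varsigma_{\theta'})^{\otimes N}\big)\le H(\widetilde P\,|\,P_{\theta'}^{\otimes N})+\frac{\mathbb E|\mathbf X-\widetilde{\mathbf X}|^2}{2\varsigma^2}.$$
The last term is controlled by (7.8). This proves (a).

**Point (b).** The claim is trivial if $\iota M>N$. Otherwise take $\theta'=\theta$ in (a). Entropy relative to a product law is superadditive over disjoint blocks. By exchangeability, the smoothed $\ell$-particle marginal thus has entropy at most $C\mathsf h_\iota/\lfloor N/\ell\rfloor$. Pinsker's inequality and (7.5) conclude. ∎

### 7.3 Proofs of Sections 3 and 4

#### 7.3.1 Proof of Proposition 3.1

The rule $\widehat g$ is the Bayes rule for the laws $\widehat P_k^{\otimes\ell}$. Replacing these by the true test laws changes the risk of any rule by at most $K^{-1}\sum_kd_{\rm TV}(\widehat P_k^{\otimes\ell},P_{\theta_k}^{N_{\rm test},\ell})$. So $\mathcal E(\widehat g)$ is at most twice this quantity. Now use the triangle inequality and $d_{\rm TV}(P^{\otimes\ell},Q^{\otimes\ell})\le\sqrt{2\ell}\,d_{\rm H}(P,Q)$. ∎

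#### 7.3.2 Proof of Proposition 4.1

Part (a) follows from the chain rule, Lemma 7.3 and $\sup_t\mathbb Ee^{2|\xi_t|}\le C$.

For (b), let $F_\theta(v,x)=\Gamma_\theta(e^{-v},x)$ for $v\ge0$. Proposition 2.1, Assumption 1 and Leibniz's rule give
$$\|\partial_v^jF_\theta(v,\cdot)\|_{C^s}\le C\,r_2^{-j}j!$$
for a constant $r_2>0$. Put $v_i=ir_2/4$. On $[v_i,v_{i+1}]$ we then have the Taylor expansion
$$F_\theta(v,\cdot)=\sum_{j\ge0}\Big(\frac{v-v_i}{r_2}\Big)^jf^\theta_{ij},\qquad \|f^\theta_{ij}\|_{C^s}\le C.$$

By Kolmogorov and Tikhomirov (1959), for every $u>0$ a fixed $C^s$-ball on a unit cube can be partitioned into at most $\exp(Cu^{-d/s})$ sets of sup-norm diameter at most $u$. For $z\in\mathbb Z^d$, apply this to the restriction of $f_{ij}^\theta$ to $z+[0,1]^d$, with $u=\varepsilon2^je^{\kappa v_i+|z|}$. The common refinement is a partition of $\Theta_1$ whose log-cardinality is at most
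$$C\varepsilon^{-d/s}\sum_{i,j,z}\big(2^je^{\kappa v_i+|z|}\big)^{-d/s}\le C\varepsilon^{-d/s}.$$

Let $\theta,\theta'$ lie in the same cell. On $[v_i,v_{i+1}]\times(z+[0,1]^d)$,
$$|F_\theta-F_{\theta'}|+|\partial_v(F_\theta-F_{\theta'})|\le C\varepsilon\,e^{\kappa v_i+|z|}\sum_j(1+j)2^{-j}.$$
Hence $\rho(\theta,\theta')\le C\varepsilon$. Choose one point in each cell and rescale $\varepsilon$. ∎

#### 7.3.3 Proof of Theorem 4.2

The claim is trivial if $\iota M>N$, so assume the contrary. Choose $\theta'\in\mathcal S$ with $\rho(\theta,\theta')\le\varepsilon$, and let $\mathbb Q=(P^\varsigma_{\theta'})^{\otimes N}$. Regard $\widehat\theta$ as a function of the perturbed data.

We use the standard likelihood bound, as in Barron and Cover (1991). Markov's inequality for the square root of the likelihood ratio gives
$$\mathbb Q(\widehat\theta=\vartheta)\le\exp\big(-Nd_{\rm H}^2(P^\varsigma_\vartheta,P^\varsigma_{\theta'})\big).$$
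Thus $\exp(Nd_{\rm H}^2(P^\varsigma_{\widehat\theta},P^\varsigma_{\theta'}))$ has $\mathbb Q$-expectation at most $|\mathcal S|$. By (7.10) and Proposition 2.2(a), under the true law,
$$N\,\mathbb E\,d_{\rm H}^2(P^\varsigma_{\widehat\theta},P^\varsigma_{\theta'})\le\log|\mathcal S|+C(\mathsf h_\iota+NM\varepsilon^2).$$

We remove the smoothing by (7.5) and $d_{\rm H}^2\le d_{\rm TV}$. We replace $\theta'$ by $\theta$ using Proposition 4.1(a) and $d_{\rm H}^2\le H$. The result follows from
$$\varepsilon^{-d/s}=NM\varepsilon^2=(NM)^{\frac d{2s+d}}=N\psi_0^2,\qquad \mathsf h_\iota(N,M)\le CN\psi_\iota(N,M)^2.\tag{7.11}$$
∎

### 7.4 Proofs of Section 5

In both lower bounds, class $2$ has a test law $T'$ and all other classes share a test law $T$. A rule $g$ is then correct with probability $K^{-1}[1+(T'-T)(g=2)]$. Therefore
$$K\,\mathcal E(g)=d_{\rm TV}(T',T)-(T'-T)(g=2).\tag{7.12}$$

#### 7.4.1 Proof of Proposition 5.2

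*Step 1: the prior.* Let $h_0=(NM)^{-1/(2s+d)}$, and let $\eta_0$ be a small constant fixed in Step 2. Choose $h\in\{h_0,\eta_0^2h_0\}$ such that $h'=h/\sqrt\Delta$ satisfies either $h'\le\eta_0$ or $h'\ge1/\eta_0$.

Take a smooth $\varphi\ge0$ supported in $[-1,1]^d$ with $\sum_{j\in\mathbb Z^d}\varphi(\cdot-j)=1$. Put $\varphi_j=\varphi(\cdot/h-j)$ for $|j|_\infty\le3/h$. The number $J$ of these functions satisfies $h^{-d}\le J\le Ch^{-d}$. They sum to $1$ on $[-2,2]^d$, and at most $2^d$ of them are nonzero at any point.

For $\omega\in[-1,1]^J$ and a small constant $\varepsilon_0$, set
$$f_\omega=\sum_j\omega_j\varphi_j,\qquad \sigma_\omega=\sqrt{1+\varepsilon f_\omega}\;I,\qquad \varepsilon=\varepsilon_0\min\big(h_0^s,(\ell M)^{-1/2}\big).$$
Then $(\sigma_\omega,0)\in\Theta_0$ when $\varepsilon_0$ is small. Put
$$\varrho=\varepsilon\sqrt{\ell M}=\varepsilon_0\big(1\wedge\sqrt\ell\,\psi_0\big).$$
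Give class $2$ the coefficient $\sigma_\omega$, with $\omega$ uniform on $[-1,1]^J$, and let all other classes be Brownian. Denote the test laws by $T_\omega$ and $T_0$. The constants below do not depend on $\varepsilon_0$.

*Step 2: one transition sees the perturbation.* Let $\dot p_\omega(x,\cdot)$ be the derivative of the Brownian transition density over a time $\Delta$ in the direction $(f_\omega I,0)$. We claim that
$$\mathbb E_\omega\|\dot p_\omega(x,\cdot)\|_{L^1}\ge c\qquad\text{for }|x|\le1.\tag{7.13}$$
Rescale so that $\Delta=1$. The bumps then have width $h'$ and sum to $1$ on the unit ball around $x$. With $S_u$ the Brownian semigroup, Duhamel's formula gives, for $F\in C_b^\infty$,
$$\int\dot p_\omega(x,y)F(y)\,dy=\int_0^1S_{1-u}\big(f_\omega\,\partial_uS_uF\big)(x)\,du.$$

If $h'\ge1/\eta_0$, take $F(y)=\cos(y_1-x_1)$. The right side equals $-\frac12e^{-1/2}f_\omega(x)+O(\eta_0)$. Since $\mathbb E|f_\omega(x)|\ge2^{-d-1}$, the claim holds for small $\eta_0$.

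If $h'\le\eta_0$, take $F=f_\omega$. The expectation of the right side is $\frac13\int_0^1S_{1-u}k_u(x)\,du$, where
$$k_u=\sum_j\varphi_j\,\partial_uS_u\varphi_j,\qquad \|k_u\|_\infty\le Ch'^{-2}(1+u/h'^2)^{-1-d/2}.$$
The Gaussian kernels of $S_{1-u}$ and $S_1$ are within $Cu$ in $L^1$. Replacing $S_{1-u}$ by $S_1$ therefore costs at most $C\int_0^1u\|k_u\|_\infty du\le Ch'$. Moreover,
$$\int_0^1k_u\,du=\sum_j\varphi_jS_1\varphi_j-\sum_j\varphi_j^2=O(h'^d)-\sum_j\varphi_j^2.$$
Since $\sum_j\varphi_j^2\ge2^{-d}$ on the unit ball around $x$, the expectation is at most $-c+Ch'$. As $|F|\le1$, this proves (7.13) for small $\eta_0$.

*Step 3: linearization.* By Lemma 7.2 after rescaling, the transition densities along $z\mapsto z\omega$, $z\in[0,1]$, are analytic in $L^1$, uniformly in the starting point. Index the $\ell M$ transitions by $i$. Let $p_i$ be their densities and $\zeta_i=\partial_zp_i/p_i$ their scores. Under $T_{z\omega}$ the $\zeta_i$ are martingale differences, and
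$$\mathbb E\zeta_i^2+\mathbb E|\partial_z^2p_i/p_i|\le C\varepsilon^2.$$
By Leibniz's rule,
$$\partial_z^2T_{z\omega}=\Big[\Big(\sum_i\zeta_i\Big)^2-\sum_i\zeta_i^2+\sum_i\frac{\partial^2_zp_i}{p_i}\Big]T_{z\omega},$$
so its $L^1$-norm is at most $C\varrho^2$. Let $\Xi(\omega)=\sum_i\zeta_i$ at $z=0$. This variable is linear in $\omega$, and
$$\|T_\omega-T_0-\Xi(\omega)T_0\|_{L^1}\le C\varrho^2.\tag{7.14}$$

We need two bounds on $\Xi$ under $T_0$. Since $|f_\omega|\le1$, Hölder's inequality gives $\mathbb E|f_\omega(W_t)|\le Ct^{-1/2}\|f_\omega\|_{L^1}^{1/d}$. By (7.3) and Jensen's inequality, for every $\omega\in[-1,1]^J$,
$$\|\Xi(\omega)\|_2^2\le C\varrho^2\Big(\int_0^1\mathbb E|f_\omega(W_t)|\,dt\Big)^a\le C\varrho^2\Big(\frac1J\sum_j|\omega_j|\Big)^{a/d}.\tag{7.15}$$
Next let $\omega$ be random, independent of the Brownian paths. By (7.13), $\mathbb E|\zeta_i|\ge c\varepsilon$. The Burkholder and Cauchy–Schwarz inequalities give
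$$\|\Xi\|_{3/2}\ge c\,(\ell M)^{-1/2}\sum_i\mathbb E|\zeta_i|\ge c\varrho.$$
Since $\|\Xi\|_{3/2}\le\|\Xi\|_1^{1/3}\|\Xi\|_2^{2/3}$ and $\|\Xi\|_2\le C\varrho$, we get $\|\Xi\|_1\ge c\varrho$. By (7.14),
$$\mathbb E\,d_{\rm TV}(T_\omega,T_0)\ge c\varrho-C\varrho^2.\tag{7.16}$$

*Step 4: the sample does not reveal $\omega$.* Let $\mathsf I(\omega)$ be the Fisher information matrix of $\mathcal D_N$. By (7.3), $v^\top\mathsf I(\omega)v\le CNM\varepsilon^2$ for each sign vector $v\in\{-1,1\}^J$. Averaging over $v$ gives
$$\operatorname{tr}\mathsf I(\omega)\le CNM\varepsilon^2\le C\varepsilon_0^2J.$$

Let $\bar\omega=\mathbb E[\omega\,|\,\mathcal D_N]$ and $u_j(\omega)=\mathbb E[\operatorname{sign}\bar\omega_j\,|\,\omega]$. Then $|\partial_ju_j|\le\mathsf I_{jj}^{1/2}$. Integration by parts on $[-1,1]$ gives
$$\mathbb E|\bar\omega_j|=\mathbb E[\omega_ju_j(\omega)]=\mathbb E\Big[\frac{1-\omega_j^2}2\,\partial_ju_j(\omega)\Big]\le(\mathbb E\,\mathsf I_{jj})^{1/2}.$$
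Hence $J^{-1}\sum_j\mathbb E|\bar\omega_j|\le C\varepsilon_0$.

For any classifier $\widehat g$, condition on $\mathcal D_N$ and on its randomization. By (7.14), linearity of $\Xi$, and (7.15),
$$\mathbb E\,(T_\omega-T_0)(\widehat g=2)\le\mathbb E\|\Xi(\bar\omega)\|_{L^2(T_0)}+C\varrho^2\le C\varrho\,\varepsilon_0^{a/(2d)}+C\varrho^2.$$
Insert this bound and (7.16) into (7.12). As $\varrho\le\varepsilon_0$, a small enough $\varepsilon_0$ gives $\mathbb E\,\mathcal E(\widehat g)\ge c\varrho$ on average over the prior. ∎

#### 7.4.2 Proof of Proposition 5.3

Let $\alpha=1/(4\sqrt{KN})$, and consider the drifts $(\alpha,0,\dots,0)$ and $0$. Denote their test laws by $T_\alpha$ and $T_0$.

*Step 1: the test laws are far apart.* Drive both test systems by the same noise and keep only the first coordinates. Then
$$dX^{\alpha,n}_t=\alpha\,dt+V^\alpha_t\,dW^n_t,\qquad V_t^\alpha=1+\tfrac12\langle\sin X_t^\alpha\rangle,$$
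and likewise with $0$ in place of $\alpha$. Here $\langle\cdot\rangle$ is the average over the $N_{\rm test}$ particles, or the expectation if $N_{\rm test}=\infty$. We have $N_{\rm test}^{-1/2}\le C\alpha$ and $\mathbb E\sin W_t=0$. Gronwall's lemma thus gives
$$\|X^{\alpha,n}_t-X^{0,n}_t\|_4+\|X^{0,n}_t-W^n_t\|_4+\|V_t^0-1\|_4\le C\alpha.$$

Put $v(t)=\frac12te^{-t/2}$ and $e_t=V^\alpha_t-V_t^0-\alpha v(t)$. Taylor's formula gives, with an error $O(\alpha^2)$ in $L^2$,
$$V_t^\alpha-V_t^0=\frac12\Big\langle\cos(W_t)\Big(\alpha t+\alpha\int_0^tv\,dW+\int_0^te\,dW\Big)\Big\rangle+O(\alpha^2).$$
The independent variables $\frac12\cos(W^n_t)(t+\int_0^tv\,dW^n)$ have mean $v(t)$ and bounded variance. Therefore
$$\|e_t\|_2\le C\alpha^2+\Big(\int_0^t\|e_r\|_2^2\,dr\Big)^{1/2},$$
and Gronwall's lemma gives $\|e_t\|_2\le C\alpha^2$.

Let $U^\alpha_{im}$, $U^0_{im}$ and $G_{im}$ be $\sqrt M$ times the increments of $X^{\alpha,i}$, $X^{0,i}$ and $W^i$ over $[t_m,t_{m+1}]$. In $L^2$,
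$$U^0_{im}=G_{im}+O(\alpha),\qquad U^\alpha_{im}-U^0_{im}=\alpha v(t_m)G_{im}+O\big(\alpha^2+\alpha\sqrt\Delta\big).$$
Put $\varrho=\alpha\sqrt{\ell M}$, and define
$$R^\alpha=\frac1{\sqrt{\ell M}}\sum_{i\le\ell,\,m<M}\big((U^\alpha_{im})^2-1\big),\qquad Z=\frac2{\ell M}\sum_{i\le\ell,\,m<M}v(t_m)G_{im}^2\ge0.$$
Define $R^0$ in the same way. The preceding estimates give
$$\mathbb E|R^0|\le C(1+\varrho),\qquad \mathbb E|R^\alpha-R^0-\varrho Z|\le C\varrho\,(\alpha+\sqrt\Delta).$$

The variance of $Z$ is at most $C/M$, and its mean tends to $2\int_0^1v>1/3$ as $M\to\infty$. So, for large $M$ and a large constant $C'$, the event $\{Z\ge1/3,\ |R^0|\le C'(1+\varrho)\}$ has probability at least $1/2$. The function $\tanh$ is $1$-Lipschitz with a positive continuous derivative. Hence
$$\mathbb E\tanh\frac{R^\alpha}{1+\varrho}-\mathbb E\tanh\frac{R^0}{1+\varrho}\ge\big(c-C(\alpha+\sqrt\Delta)\big)\frac\varrho{1+\varrho}.$$
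For $N,M\ge n_0$, it follows that $\mathsf d:=d_{\rm TV}(T_\alpha,T_0)\ge c\,(1\wedge\varrho)$.

*Step 2: the training laws are close.* In configuration I, class $2$ has drift $\alpha$ and the others have drift $0$. In configuration II these values are exchanged. Since $\sigma\succeq\frac12I$, (F3) bounds the relative entropy between the two laws of $\mathcal D_N$ by $2KN\alpha^2=1/8$. Their total variation distance is thus at most $1/4$.

The variable $\Psi=(T_\alpha-T_0)(\widehat g=2)$ takes values in $[-\mathsf d,\mathsf d]$. By (7.12),
$$K\big(\mathbb E_{\rm I}\,\mathcal E(\widehat g)+\mathbb E_{\rm II}\,\mathcal E(\widehat g)\big)=2\mathsf d-(\mathbb E_{\rm I}\Psi-\mathbb E_{\rm II}\Psi)\ge\tfrac32\,\mathsf d.$$
This proves the claim. ∎

#### 7.4.3 Proofs of Theorem 5.1 and Corollary 5.4

For the upper bound, apply Proposition 3.1. Theorem 4.2 bounds the expectation of its first term by $C\sqrt\ell\,\psi_\iota(N,M)$. The second term vanishes if $N_{\rm test}=\infty$. Otherwise, Proposition 2.2(b) and (7.11) bound it by $C\sqrt\ell\,\psi_\iota(N_{\rm test},M)\le C\sqrt\ell\,\psi_\iota(N,M)$.

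The lower bound for $\iota=0$ is Proposition 5.2. For $\iota=1$ and $N,M\ge n_0$, combine Propositions 5.2 and 5.3. If $M<n_0$ then $\psi_1\le C\psi_0$, and if $N<n_0$ then $\psi_0\ge c$. In both cases Proposition 5.2 suffices. This proves Theorem 5.1.

The upper bound in Corollary 5.4(a) is Theorem 4.2. For the lower bound, apply Proposition 3.1 to an arbitrary estimator, with $\ell=1$ and $N_{\rm test}=\infty$, and use Theorem 5.1. Part (b) follows from $\psi_0^2=(M^d/N^{2s})^{1/(2s+d)}$ and $\psi_1=\psi_0+\sqrt{M/N}$. ∎

## References

Amorino, C., Heidari, A., Pilipauskaitė, V. and Podolskij, M. (2023). Parameter estimation of discretely observed interacting particle systems. *Stochastic Process. Appl.* 163.

Amorino, C., Pina, F. and Podolskij, M. (2026). Nonparametric estimation of the diffusion-interaction function in particle systems. arXiv:2609.24374.

Angenent, S. (1990). Nonlinear analytic semiflows. *Proc. Roy. Soc. Edinburgh Sect. A* 115.

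Barron, A. and Cover, T. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* 37.

Belomestny, D., Podolskij, M. and Zhou, S.-Y. (2024). On nonparametric estimation of the interaction function in particle system models. Preprint.

Cadre, B. (2013). Supervised classification of diffusion paths. *Math. Methods Statist.* 22.

Clément, E. (2021). Hellinger and total variation distance in approximating Lévy driven SDEs. arXiv:2103.09648.

Debussche, A. and Romito, M. (2014). Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise. *Probab. Theory Related Fields* 158.

Della Maestra, L. and Hoffmann, M. (2022). Nonparametric estimation for interacting particle systems: McKean–Vlasov models. *Probab. Theory Related Fields* 182.

Denis, C., Dion-Blanc, C., Ella-Mintsa, E. and Tran, V. C. (2024). Nonparametric plug-in classifier for multiclass classification of S.D.E. paths. *Scand. J. Stat.* 51.

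Denis, C., Dion-Blanc, C. and Liu, Y. (2026). Who drives the system? Classifying mean-field particle systems from trajectory data. arXiv:2609.35374.

Dong, H. and Kim, D. (2018). On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights. *Trans. Amer. Math. Soc.* 370.

Ella-Mintsa, E. (2025). Minimax rates of convergence for the nonparametric estimation of the diffusion coefficient from time-homogeneous SDE paths. arXiv:2501.15933.

Ella-Mintsa, E. (2026). Minimax convergence rates of a binary plug-in type classification procedure for time-homogeneous SDE paths under low-noise conditions. arXiv:2603.00827.

Friedman, A. (1964). *Partial Differential Equations of Parabolic Type.* Prentice-Hall.

Gadat, S., Gerchinovitz, S. and Marteau, C. (2020). Optimal functional supervised classification with separation condition. *Bernoulli* 26.

Gallarati, C. and Veraar, M. (2017). Maximal regularity for non-autonomous equations with measurable dependence on time. *Potential Anal.* 46. arXiv:1410.6394.

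Glaeser, G. (1963). Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier* 13.

Gobet, E., Hoffmann, M. and Reiß, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* 32.

Grass, J., Guillin, A. and Poquet, C. (2024). Sharp propagation of chaos for McKean–Vlasov equation with non constant diffusion coefficient. Preprint.

Jiang, N. and Mo, R. (2026). Quantitative propagation of chaos for particle systems with bounded kernels and multiplicative noise. arXiv:2604.11084.

Kolmogorov, A. N. and Tikhomirov, V. M. (1959). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14.

Konakov, V., Kozhina, A. and Menozzi, S. (2017). Stability of densities for perturbed diffusions and Markov chains. *ESAIM Probab. Stat.* 21.

Lacker, D. (2023). Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. *Probab. Math. Phys.* 4.

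Meng, S. and Reiß, M. (2026). Fast rates for the classification of Ornstein–Uhlenbeck paths. arXiv:2610.39726.

Menozzi, S., Pesce, A. and Zhang, X. (2021). Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. *J. Differential Equations* 272. arXiv:2006.07158.

Sznitman, A.-S. (1991). Topics in propagation of chaos. *Lecture Notes in Math.* 1464, Springer.

Wang, F.-Y. (2011). Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. *Ann. Probab.* 39.

Zhao, Y., Fan, J. and Liu, Y. (2026). Plug-in classification of drift functions in diffusion processes using neural networks. arXiv:2602.02791.
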